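\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathcal X}

\title{The discrete Chazy equation passes the Painlev\'e test\\ but is not integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Labrunie--Conte discretisation of the Chazy class III equation passes the discrete Painlev\'e test at every order and has a meromorphic general solution. We also prove that every scheme of their two-parameter family has an unconfined singularity and positive algebraic entropy. For their preferred scheme the entropy is the logarithm of the tribonacci constant.
\end{abstract}

The general solution of the Chazy class III equation~\cite{chy}
\begin{equation}
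u'''-2\,u\,u''+3\,u'^2=0 \label{cha}
\end{equation}
is single-valued, has a movable natural boundary, and is given in parametric form by hypergeometric functions. Labrunie and Conte~\cite{lc} wrote down a family of four-point discretisations of~(\ref{cha}) with two parameters $\mu_1',\mu_2'$. They found that the test of Conte and Musette~\cite{cmu} requires $\mu_2'=0$, checked that it requires nothing else up to order~16, and conjectured the discrete Painlev\'e property. They reported the same condition from singularity confinement. The persistence of a rational solution then selected $\mu_1'=\mu_2'=0$, and the integration of that scheme was left open. We know of no later work that decides these questions.

\medbreak

We first prove the conjecture. We then show that one singularity is never confined, and deduce our main result: {\it no scheme of the family has zero algebraic entropy}. Finally, we show that the order of these schemes cannot be lowered, and that no integration of Chazy's kind exists for them.

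\section{Faithful discretisations}

Let $u_0,\dots,u_3$ be the values of $h\,u$ at four consecutive points of a lattice of step $h$. After multiplication by $h^4$, the family of~\cite{lc} reads
\begin{equation}
\begin{split}
E\equiv{}&u_3-3u_2+3u_1-u_0+A(u_0u_2+u_1u_3)-B\,u_1u_2\\
&-C\,u_0u_3-D(u_0u_1+u_2u_3)+G(u_1^2+u_2^2)=0,
\end{split}\label{E}
\end{equation}
where, with $t=(1+9\mu_1')/12$ and $\nu=3\mu_2'/4$,
$$A=1+4t,\quad B=3t+7\nu,\quad C=2+3t-\nu,\quad D=t+\nu,\quad G=4\nu.$$
The parameters may be complex. The preferred scheme is $t=1/12$, $\nu=0$. The reversal of the step acts by $u_j\mapsto-u_{3-j}$ and leaves $E$ invariant.

\smallbreak

Several of our results hold for schemes of any degree. Call a scheme {\it admissible\/} if it is obtained by adding to~(\ref{E}) a polynomial which
\begin{enumerate}
\item has degree at most one in each of $u_0$ and $u_3$,
\item is invariant under $u_j\mapsto-u_{3-j}$,
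\item has no term of degree less than three, and vanishes with its gradient on the line $u_0=u_1=u_2=u_3$.
\end{enumerate}
The added terms are $O(h^5)$, so these schemes are faithful discretisations of~(\ref{cha}) in the sense of~\cite{lc}. We write them as
$$E=X\,u_3+Y,\qquad X=\alpha u_0+\beta,\quad Y=\gamma u_0+\eta,\qquad q=\beta\gamma-\alpha\eta,$$
with $\alpha,\beta,\gamma,\eta$ polynomials in $(u_1,u_2)$. They define birational maps
$$f:(u_0,u_1,u_2)\mapsto(u_1,u_2,-Y/X)$$
with Jacobian $-q/X^2$. The involution $\iota(u_0,u_1,u_2)=(-u_2,-u_1,-u_0)$ conjugates $f$ to $f^{-1}$. Every constant $c$ is a solution, and at this solution
\begin{equation}
\nabla E=(-1-c,\;3+c,\;-3+c,\;1-c),\qquad q(c,c)=c^2-1. \label{diag}
\end{equation}
The second formula follows from $\partial_{u_0}E\;\partial_{u_3}E=\alpha E+q$.

\smallbreak

For the family~(\ref{E}) itself we have $\alpha=-C$ and
$$\beta=1+Au_1-Du_2,\quad \gamma=-1+Au_2-Du_1,\quad \eta=3(u_1-u_2)-Bu_1u_2+G(u_1^2+u_2^2).$$
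Put $\xi=u_2-u_1$ and $\kappa=3C-A-D$. Since $A-D=C-1$ and $B-2G=C-2$,
$$4q=(u_1+u_2)^2-\left[4+4\kappa\,\xi+(1+4AD-4CG)\,\xi^2\right].$$
This factorises only when the bracket is a square, and $\kappa^2-(1+4AD-4CG)=12\,C$. Hence, in the family~(\ref{E}), {\it $q$ is irreducible if and only if $C\ne0$}.

\section{Discrete Painlev\'e test}

The test of~\cite{cmu}, as applied in~\cite{lc}, expands the solution as $u=\sum h^nu^{(n)}$, starting from $u^{(0)}=-6/\chi$ with $\chi=x-{\rm const}$. Each $u^{(n)}$ obeys a linear differential equation whose homogeneous solutions are $\chi^{-2},\chi^{-3},\chi^{-4}$. The test is passed if no logarithm occurs, whatever the constants introduced at each order.

\smallbreak

In this section $\nu=0$ and we restore the step. Put
$$\delta w(x)=\frac{w(x)-w(x-h)}h,\qquad x_j=x-(3-j)h,\qquad p_j=\delta w(x_j).$$
Equation~(\ref{E}) becomes $\delta^3u+Q(u)=0$, where
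\begin{equation}
\begin{split}
Q(w)={}&-w(x_1)\left(\delta^2w(x_2)+\delta^2w(x_3)\right)+p_1p_2+2p_1p_3\\
&+t\left(4p_1p_3-(p_1+p_2)(p_2+p_3)\right).
\end{split}\label{Q}
\end{equation}
Let $\Pi=x_0x_1x_2x_3$ and $\rho(x)=x^2\left(x^2+(12t-1)h^2\right)$. For $u=-6/x$ the coefficient of $t$ vanishes and $\delta^3u=36/\Pi=-Q(u)$, so this is an exact solution. Along it, for $h=1$,
\begin{align*}
\partial_{u_3}E&=\frac{x_3(x_3+1)}{x_0x_1}+\frac{12t\,x_3}{x_0x_1x_2}=\frac{\rho(x_3)}\Pi,\\
\partial_{u_2}E&=-\frac{3x_2}{x_0}-\frac{36t\,x_2}{x_0x_1x_3}=-\frac{3\rho(x_2)}\Pi .
\end{align*}
By symmetry $\partial_{u_1}E=3\rho(x_1)/\Pi$ and $\partial_{u_0}E=-\rho(x_0)/\Pi$. The linearised operator is therefore $w\mapsto\Pi^{-1}\delta^3(\rho w)$, and by scaling this holds for all $h$. The scheme is thus equivalent to
\begin{equation}
u=-\frac6x+\frac y\rho,\qquad \delta^3y=-\Pi\;Q(y/\rho). \label{y}
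\end{equation}

\begin{theorem}
If $\mu_2'=0$, Equation~(\ref{E}) passes the test at every order.
\end{theorem}

\begin{proof}
Insert $y=a+bx+\sum_{k\ge1}y_kx^{-k}$ in~(\ref{y}). By~(\ref{Q}), the right-hand side is $O(x^{-4})$. The coefficient of $x^{-k-3}$ expresses $k(k+1)(k+2)\,y_k$ in terms of $a,b,h$ and the preceding $y_j$. So the series exists, and $y_k$ is a polynomial of weight $k+3$ when $a,b,h$ have weights $3,2,1$.

Now replace $x$ by $\chi-s$, and take for $s,a,b$ arbitrary power series in $h$ without constant term. We obtain a solution $\sum h^nu^{(n)}$ in which every $u^{(n)}$ is a polynomial in $1/\chi$. The $n$-th coefficients of $s,a,b$ first occur in $u^{(n)}$, through $-6s_n\chi^{-2}+b_n\chi^{-3}+a_n\chi^{-4}$. This is therefore the general solution at every order.
\end{proof}

The same form of the equation yields actual solutions. The argument is of the kind used for maps tangent to the identity; see Hakim~\cite{hak}.

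\begin{theorem}\label{mero}
If $\mu_2'=0$, then for every $h\ne0$ the scheme has a solution $U(x;a,b)$, meromorphic on $\CC^3$, such that
\begin{equation}
U=-6x^{-1}+b\,x^{-3}+a\,x^{-4}+O(x^{-5}),\qquad {\rm Re}\,(x/h)\to-\infty. \label{asy}
\end{equation}
The Jacobian of $(U,\delta U,\delta^2U)$ with respect to $(x,b,a)$ is not identically zero. For bounded $(a,b)$ and $h\to0^+$, $U$ converges in a left half-plane to a three-parameter solution of~(\ref{cha}), the third parameter being the origin of $x$.
\end{theorem}

\begin{proof}
By scaling it is enough to treat $0\le h\le1$, with $\delta=d/dx$ for $h=0$. Consider holomorphic functions on ${\rm Re}\,x<-R$, where $R\ge1$, with the norm $\|g\|=\sup|x^4g|$. Let $Ig(x)=h\sum_{k\ge0}g(x-kh)$, or the integral from $-\infty$ if $h=0$, so that $\delta Ig=g$. Since $|x-kh|^2\ge|x|^2+k^2h^2$, a bound $|g|\le|x|^{-m}$ with $m\ge2$ gives $|Ig|\le3|x|^{1-m}$.

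Put $y=a+bx+I^3g$. Equation~(\ref{y}) becomes $g=Tg$, with $Tg=-\Pi\,Q(y/\rho)$. For large $R$ we have $\delta^j(1/\rho)=O(x^{-4-j})$ uniformly in $h$. The Leibniz rule for differences gives
$$|\delta^j(y/\rho)|\le c\left(|a|+|b|+\|g\|R^{-2}\right)|x|^{-3-j},\qquad j=0,1,2,$$
where $c$ depends only on $t$. Suppose that $|a|+|b|\le K$ with $K\ge1$, and that $\|g\|,\|\tilde g\|\le R^2$. Then~(\ref{Q}) gives, with another such constant,
$$\|Tg\|\le cK^2,\qquad \|Tg-T\tilde g\|\le cKR^{-2}\,\|g-\tilde g\|.$$
For $R$ large, independently of $h$, the map $T$ is a contraction of the ball $\|g\|\le cK^2$. The iterates $T^n0$ are holomorphic in $(x,a,b)$, continuous in $h$ up to $h=0$, and converge uniformly. This proves existence in a half-plane, formula~(\ref{asy}) and the continuous limit. By uniqueness of the fixed point, the solutions obtained for different $K$ agree.

Cauchy's estimates allow us to differentiate~(\ref{asy}) along the negative real axis. There the Jacobian is equivalent to the Wronskian of $6x^{-2},x^{-3},x^{-4}$, which is $-12x^{-12}$. Finally, for $h>0$ the relation $u_3=-Y/X$ continues $U$ meromorphically to the right, one step at a time. The denominator tends to~$1$ on the far left, so it is never identically zero.
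\end{proof}

The constants of integration of a difference equation are $h$-periodic functions. Thus $U(x-s(x);a(x),b(x))$ is a general solution: it contains three independent periodic functions, and its initial data fill an open set. It has no critical singularity other than those put into $s,a,b$. In this sense the discrete Painlev\'e property conjectured in~\cite{lc} holds. For constant $s,a,b$, the natural boundary is absent for every $h\ne0$.

\section{Singularity confinement}

On the surface $q(u_1,u_2)=0$ the value of $u_3$ does not depend on $u_0$. The criterion of Grammaticos, Ramani and Papageorgiou~\cite{grp} asks that this information come back after finitely many steps. It never does, because the surface contains a fixed point at which $f$ is holomorphic. The confinement reported in~\cite{lc} presumably refers to the other singularity, $u_3=\infty$.

\begin{theorem}\label{unconf}
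For every admissible scheme there are pairwise distinct irreducible surfaces $\Sigma_k$ and pairwise distinct irreducible curves $\Gamma_k$ on which $f$ acts by
$$\cdots\to\Sigma_2\to\Sigma_1\to\Sigma_0\to\Gamma_0\to\Gamma_1\to\Gamma_2\to\cdots$$
At a general point of $\Sigma_0$, the map $f$ has the local form
\begin{equation}
(z_1,z_2,z_3)\mapsto(z_1,\,z_1z_2,\,z_3),\qquad\Sigma_0=\{z_1=0\}. \label{blow}
\end{equation}
At a general point of every other member of the chain it is a local isomorphism. The coordinate $u_1$ is constant on at most one of the $\Gamma_k$.
\end{theorem}

\begin{proof}
Let $\one=(1,1,1)$ and $P=-\one$. By~(\ref{diag}), $X(P)=2$. So $f$ is holomorphic at its fixed point $P$, with differential
$$L(v_0,v_1,v_2)=(v_1,\,v_2,\,2v_2-v_1).$$
Also $q(P)=0$ and $dq_P(\one)=-2$. Since $L\one=\one$, each equation $q\circ f^k=0$ defines a smooth germ at $P$. Let $\Sigma_k$ be the irreducible surface with this germ.

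The image of the germ of $\Sigma_0$ is a smooth germ of curve, since it is a graph over the plane curve $q=0$. Its tangent vector $v$ lies in the image of $L$, so its entries are in arithmetic progression. Its first two entries form a tangent vector to $q=0$, so $v$ is not proportional to $\one$. Normalise the common difference to~$1$. Then $dq_P(v-\one)=0$, and
\begin{equation}
L^kv=v+k\one,\qquad dq_P(L^kv)=-2(k+1)\ne0. \label{tang}
\end{equation}
Let $\Gamma_k$ be the irreducible curve containing the $k$-th image of this germ of curve. It has a smooth branch at $P$, tangent to $v+k\one$. By~(\ref{tang}) it is not contained in $qX=0$, so $f$ is a local isomorphism at its general point.

The tangents $v+k\one$ are pairwise non-proportional. If two of the $\Gamma_k$ were equal, the sequence would be eventually periodic, and one algebraic curve would have infinitely many branches at $P$. So the curves are distinct. The middle entry of $v+k\one$ vanishes for at most one $k$.

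The forms $dq_P\circ L^k$ take the values $-2$ on $\one$ and $-2(k+1)$ on $v$. The $\Sigma_k$ therefore have distinct tangent planes at $P$, and for $k\ge1$ they are not contained in $qX=0$.

Finally, fix a value $u_0^*$ of $u_0$, and let $u_3^*$, $X^*$ be the corresponding functions of $(u_1,u_2)$. We have $u_3-u_3^*=q\,(u_0^*-u_0)/(XX^*)$. This is~(\ref{blow}), with $z_1=q$, $z_2=(u_0^*-u_0)/(XX^*)$, and $z_3$ a second coordinate in the $(u_1,u_2)$ plane.
\end{proof}

For the preferred scheme, the unconfined singularity is
$$9u_1u_2=9+48(u_2-u_1)+(u_2-u_1)^2.$$

\section{Algebraic entropy}

Let $d_n$ be the degree of $f^n$ as a map of $\PP^3$. The limit $\lambda=\lim d_n^{1/n}$ exists and is invariant under birational conjugacy. Its logarithm is the algebraic entropy of Bellon and Viallet~\cite{bv}, whose vanishing is the usual criterion of integrability.

Degrees are commonly derived from the orbits of contracted hypersurfaces \cite{df,bk,hal,rgw}. An unconfined singularity does not by itself imply $\lambda>1$, since linearisable maps can have one~\cite{rgw}. We shall show that here each curve of Theorem~\ref{unconf} carries a large multiplicity, and then apply B\'ezout's theorem. The orbit of the pole, which depends on the parameters, is not needed for this.

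\begin{theorem}\label{ent}
\begin{enumerate}
\item[(a)] Every admissible scheme with $q$ irreducible satisfies $2\lambda^3-2\lambda\ge1$, hence $\lambda>1.19$.
\item[(b)] Every scheme of the family~(\ref{E}) has $\lambda>1$.
\item[(c)] If $\mu_2'=0$ and $\mu_1'\ne-\frac19,-\frac49,-1$, in particular for the preferred scheme,
$$\sum_{n\ge0}d_nz^n=\frac1{(1-z)(1-z-z^2-z^3)}=1+2z+4z^2+8z^3+15z^4+28z^5+\cdots,$$
and $\lambda=1.839\dots$ is the real root of $\lambda^3=\lambda^2+\lambda+1$.
\end{enumerate}
\end{theorem}

Let $\Phi_n(u_0,u_1,u_2)$ be a general linear combination of the four coprime polynomials which define $f^n$. It has degree $d_n$. Let $m_n$ be its degree in $u_2$.

\begin{proof}[Proof of (a)]
We claim that
\begin{equation}
\Phi_{n+1}=X^{m_n}\,\Phi_n(u_1,u_2,-Y/X),\qquad\deg_{u_0}\Phi_{n+1}=m_n. \label{key}
\end{equation}
Over each point $(u_1,u_2)$ with $q\ne0$, the map $u_0\mapsto-Y/X$ is an automorphism of $\PP^1$. So the right-hand side has degree $m_n$ in $u_0$, and the only irreducible factor that could be common to all choices of $\Phi_n$ is $q$. But $f^n$ is holomorphic at $P$, so $\Phi_n(P)\ne0$. The right-hand side equals $2^{m_n}\Phi_n(P)$ at $P$, whereas $q(P)=0$. This proves~(\ref{key}).

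Put $\Gamma_k'=\iota\Gamma_k$. For $(u_1,u_2,u_3)\in\Gamma_0$, the equation $E=0$ holds for all $u_0$. By symmetry, $X=Y=0$ on $\Gamma_0'$. By~(\ref{key}), $\Phi_{n+1}$ has multiplicity at least $m_n$ along $\Gamma_0'$. Now $f^k$ is a local isomorphism from a general point of $\Gamma_k'$ to one of $\Gamma_0'$. Hence $\Phi_n$ has multiplicity at least $m_{n-1-k}$ along $\Gamma_k'$, for $0\le k<n$.

Cut two general surfaces $\Phi_n=0$ by a general plane $u_1={\rm const}$. We get two curves of bidegree $(m_{n-1},m_n)$ in $(u_0,u_2)$, without common component. The plane meets the $\Gamma_k'$ at distinct points, and misses at most one of them. B\'ezout's theorem in $\PP^1\times\PP^1$ gives
$$2\,m_{n-1}m_n\ge\sum_{k=0}^{n-1}\epsilon_k\,m_{n-1-k}^2,$$
where $\epsilon_k=1$ except for at most one $k$, for which $\epsilon_k=0$.

For $0<r<1/\lambda$ the sum $S=\sum m_n^2r^{2n}$ is finite and positive. Multiply the inequality by $r^{2n-1}$ and sum over $n\ge1$. By the Cauchy--Schwarz inequality,
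$$2S\ge S\sum_{k\ge0}\epsilon_kr^{2k+1}\ge S\,\frac{r^3}{1-r^2}.$$
Letting $r$ tend to $1/\lambda$ gives (a).
\end{proof}

\begin{proof}[Proof of (c)]
In homogeneous coordinates $(u_0:u_1:u_2:u_\infty)$, the map of the family~(\ref{E}) is
$$F=(u_1X,\;u_2X,\;-Y,\;u_\infty X),$$
and its Jacobian is a constant times $X^2q$. The hypotheses mean $G=0$ and $ACD\ne0$, so~(\ref{key}) holds. The homogeneous form of its right-hand side has degree $d_n+m_n$. It is not divisible by $u_\infty$, because the plane at infinity is not contracted. Hence $d_{n+1}=d_n+m_n$.

Let $e_j$ be the point at infinity of the $u_j$ axis. The multiplicity of $\Phi_n$ at $e_j$ is $d_n-\deg_{u_j}\Phi_n$. Since $G=0$, we have $e_2\mapsto e_1\mapsto e_0$. Both steps are local isomorphisms, because $X(e_2)=-D$, $X(e_1)=A$ and $q(e_2)=q(e_1)=-AD$. Comparing multiplicities gives $d_n-m_n=0$ for $n\le2$, and
$$d_n-m_n=d_{n-2}-m_{n-3}=d_{n-3},\qquad n\ge3.$$
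So $d_{n+1}=2d_n-d_{n-3}$, with $d_0=1$ and $d_n=0$ for $n<0$. This is (c).
\end{proof}

Part (a) implies (b) except on the line $C=0$. For that line we need to recover the degree of a function from its degrees along curves.

\begin{lemma}
Consider three families of curves in $\CC^3$, each made of the general fibres, assumed irreducible, of a rational map to $\CC^2$. Suppose that their tangents are independent at a general point. Then there is a constant $c$ such that every rational function $H$ of degree at most $m$ on a general curve of each family has total degree $d\le c\,m$.
\end{lemma}

\begin{proof}
Let the integer $c_0$ bound the degrees of the curves, and put $\ell=48c_0^3-1$. Let $\mathcal W$ be the space of functions $\sum_{j=0}^\ell p_jH^j$, with $p_j$ polynomials of degree less than $d$. If $H=H_0/H_1$ in lowest terms and such a sum vanishes, then $H_1Z-H_0$ divides $\sum p_jZ^j$ by Gauss's lemma. Comparing degrees forces all $p_j=0$. Hence $\dim\mathcal W\ge(\ell+1)d^3/6=(2c_0d)^3$.

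On a general curve of one of the families, the poles of all the elements of $\mathcal W$ are bounded by a divisor of degree at most $c_0(d-1)+\ell m$. Their restrictions therefore span a space of dimension at most $s=c_0d+\ell m$. Let $V_i$ be a rational vector field tangent to the $i$-th family. Taking Wronskians, we find a linear differential equation in $V_i$, of order at most $s$ and with rational coefficients, satisfied by all of $\mathcal W$.

Choose affine coordinates centred at a general point, with $V_i=\partial_i$ at that point. The lowest homogeneous Taylor term of any element of $\mathcal W$ is then annihilated by $\partial_1^s$, $\partial_2^s$ and $\partial_3^s$. So $\dim\mathcal W\le s^3$. It follows that $2c_0d\le c_0d+\ell m$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $C=0$, so that $\alpha=0$, $D=A+1$, $G=3A+5$ and $B=6A+8$.

\smallbreak

{\it First case: $A\ne0$.} Put $w_j=\beta(u_{j-1},u_j)\,\gamma(u_j,u_{j+1})$. Equation~(\ref{E}) gives $w_2=-AY-(1+Du_2)X$, hence $w_1+w_2=M(u_1,u_2)$ with
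$$M=-2+4A(u_2-u_1)+(D^2-AG)(u_1^2+u_2^2)+A(4A+6)\,u_1u_2 .$$
The birational map $\psi(u_0,u_1,u_2)=(u_1,u_2,w_2)$ conjugates $f$ to
$$\tilde f:(u_0,u_1,w_1)\mapsto(u_1,\,u_2,\,M(u_1,u_2)-w_1),\qquad Au_2=1+Du_1+\frac{w_1}{\beta(u_0,u_1)} .$$
Define $\tilde\Phi_n$ and $\tilde d_n$ from $\tilde f$, and let $\tilde m_n=\deg_{u_0}\tilde\Phi_n$.

The map $\tilde f$ consists of a homography $u_0\mapsto u_2$, with determinant proportional to $w_1$, followed by a polynomial automorphism. It is holomorphic at its fixed point $(-1,-1,0)$, which lies on $w_1=0$. The proof of~(\ref{key}) therefore applies, and gives $\tilde\Phi_n=\beta(u_0,u_1)^{\tilde m_n}\,\tilde\Phi_{n-1}\circ\tilde f$. So $\tilde\Phi_n$ has multiplicity at least $\tilde m_n$ along the line $\Lambda:\ \beta(u_0,u_1)=w_1=0$.

All the $\Gamma_k'$ pass through $\one$. There $\partial w_2/\partial u_0=2A\ne0$, so $\psi$ is a local isomorphism at their general points. Also $\psi\Gamma_0'=\Lambda$, because $X=Y=0$ on $\Gamma_0'$. As in (a), $\tilde\Phi_n$ has multiplicity at least $\tilde m_{n-k}$ along the distinct curves $\psi\Gamma_k'$, $k<n$. B\'ezout's theorem gives
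$$s_n:=\tilde m_1^2+\dots+\tilde m_n^2\le\tilde d_n^{\,2}.$$

Consider the three families of curves $(u_j,w_j)={\rm const}$, $j=1,2,3$. Under the projection to the $(u_2,w_2)$ plane, the second family is contracted. The other two give curves with slopes $\partial_{u_2}M(u_1,u_2)$ and $\partial_{u_2}M(u_2,u_3)$. These slopes differ by $8A+A(4A+6)(u_1-u_3)\not\equiv0$, so the three tangents are independent.

The quotient of two general $\tilde\Phi_n$ has degrees $\tilde m_n,\tilde m_{n-1},\tilde m_{n-2}$ on the three families. By the Lemma there is a constant $c>1$ such that, for $n\ge3$,
$$s_n\le\tilde d_n^{\,2}\le c^2\,(s_n-s_{n-3}).$$
Thus $s_3>0$ and $s_n\ge s_{n-3}/(1-c^{-2})$. So $s_n$, and with it $\tilde d_n$, grows exponentially.

\smallbreak

{\it Second case: $A=0$.} The contracted surfaces are the planes $\gamma=0$ and $\beta=0$. A common factor can appear in the iterates of $F$ only if one of them is eventually sent into the indeterminacy locus. The first is $\Sigma_0$, for which Theorem~\ref{unconf} excludes this. The second is sent to $e_2=(0:0:1:0)$. On the plane at infinity $X=-u_2$, and the recurrence reads
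$$u_2(u_3-u_2)=4(u_2-u_1)^2+u_1(u_1-u_0).$$
It preserves the conditions $0\le u_0\le u_1\le u_2$, $u_2>0$. So $X$ never vanishes on the orbit of $e_2$, and $d_n=2^n$.
\end{proof}

The absence of a common factor is an open condition. The last case therefore shows that $d_n=2^n$ for all $(\mu_1',\mu_2')$ outside a countable union of curves.

\smallbreak

Theorem~\ref{ent} also excludes linearisation. Suppose that dominant rational maps $\Theta_n:\CC^p\to\CC^3$ satisfy $\Theta_{n+1}=f\circ\Theta_n$. Lifting a very general line through $\Theta_0$ to a fixed curve gives $d_n\le{\rm const}\cdot\deg\Theta_n$. Hence the general solution of~(\ref{E}) is not a rational function, of bounded degree, of the solution of a linear difference system, whatever the coefficients of that system.

\section{Three-parameter and two-parameter solutions}

We turn to the other ways in which the scheme might be integrated, and take $h=1$. The first is a reduction of the order. We exclude it by passing to the continuous limit, an idea used by Ziglin~\cite{zig} for first integrals and by Casale and Davy~\cite{cd} for discrete Painlev\'e equations.

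We need a theorem of Freitag and Scanlon~\cite{fs}: the third-order differential equation of the modular function $j$ is strongly minimal. In particular, $\CC(j,j',j'')$ has transcendence degree $0$ or $3$ over each of its differential subfields containing $\CC$.

\begin{theorem}\label{irr}
For every admissible scheme and every non-constant rational function $H$, the functions $H$, $H\circ f$, $H\circ f^2$ are algebraically independent. In particular there is no rational first integral.
\end{theorem}

\begin{proof}
Write $\Delta H=H\circ f-H$. Give the coordinates $(y_1,y_2,y_3)=(u_0,\Delta u_0,\Delta^2u_0)$ the weights $1,2,3$. Then $\Delta y_3=2y_1y_3-3y_2^2$ up to terms of weight at least five. Let $\bar H$ be the quotient of the parts of lowest weight of the numerator and denominator of $H$. After subtracting a constant from $H$, we may assume that $\bar H$ is not constant. We have $\overline{\Delta H}=\X\bar H$ whenever the right-hand side is non-zero, where
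$$\X=y_2\,\partial_{y_1}+y_3\,\partial_{y_2}+(2y_1y_3-3y_2^2)\,\partial_{y_3}.$$

The solution $u=i\pi E_2$ of~(\ref{cha}) identifies the differential field $(\CC(y_1,y_2,y_3),\X)$ with $\CC(E_2,E_4,E_6)=\CC(j,j',j'')$, where the $E_{2k}$ are the Eisenstein series. By the theorem just quoted, this field is algebraic over the differential subfield generated by $\bar H$. So $\bar H,\X\bar H,\X^2\bar H$ are algebraically independent. A polynomial relation between $H,\Delta H,\Delta^2H$ would give, in lowest weight, a relation between these three functions.
\end{proof}

Chazy's own integration exchanges the variables: it writes both $x$ and $u$ as functions of a parameter, by means of a linear differential equation. Functions that satisfy algebraic differential equations are stable under composition and inversion. Any formula of this kind therefore produces a function $u(x)$ that satisfies one.

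Call a solution of the scheme {\it non-degenerate\/} if $u(x)$, $u(x+1)$, $u(x+2)$ are algebraically independent over $\CC$. This is the typical case. Indeed, a dominant rational map without rational first integral has a Zariski dense orbit through a very general point~\cite{ac}, so the solutions of Theorem~\ref{mero} are non-degenerate for almost all $(a,b)$. Theorem~\ref{unconf} yields an analogue of H\"older's theorem on the gamma function~\cite{hol}.

\begin{theorem}\label{holder}
Let $u$ be a non-degenerate solution of an admissible scheme, meromorphic in a domain stable under $x\mapsto x+1$. Then $u$ satisfies no algebraic differential equation.
\end{theorem}

\begin{proof}
Suppose that it does, and let $\varphi(x)=(u(x),u(x+1),u(x+2))$. The differential field generated over $\CC$ by $\varphi$ is then generated by the derivatives up to some order $r$. Let $J$ be the Zariski closure of the set of $(r+1)$-jets of $\varphi$, and $N$ its dimension. The variety $J$ is irreducible and invariant under the prolongation of $f$ to jets. The projection $\pi:J\to\CC^3$ is dominant. The derivation $d/dx$ is a rational vector field $V$ on $J$, and it has no non-constant rational first integral.

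Choose a dense smooth affine open set $J^\circ\subset J$ on which $V$ is regular, $\pi$ is a submersion, and the truncation to $r$-jets is injective. For all but finitely many $k$, the set $J^\circ\cap\pi^{-1}\Sigma_k$ is not empty. Let $W_k$ be one of its components. It has dimension $N-1$ and dominates $\Sigma_k$.

By the Darboux--Jouanolou theorem, in the form~\cite[Theorem 6.1]{bllm}, a regular vector field without rational first integral on an affine variety is tangent to only finitely many irreducible hypersurfaces. So for large $k$, a general point of $W_k$ is the jet of an arc transverse to $\Sigma_k$.

At a general point of $\Sigma_k$, the map $f^{2k+1}$ has the form~(\ref{blow}). On a transverse arc $z_1$ has a simple zero, so the $(r+1)$-jet of $(z_1,z_1z_2,z_3)$ determines the $r$-jet of $(z_1,z_2,z_3)$. The prolongation of $f^{2k+1}$ is therefore injective on $W_k$ near a general point. The closure $Z_k\subset J$ of its image has dimension $N-1$ and dominates $\Gamma_k$.

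But $J^\circ\cap\pi^{-1}\Gamma_k$ has dimension at most $N-2$. So $Z_k$ is a component of $J\setminus J^\circ$. The $Z_k$ are distinct, while this set has finitely many components, a contradiction.
\end{proof}

The preferred scheme was selected in~\cite{lc} because it keeps the solution
\begin{equation}
u=-6\,\frac{x-c_1}{(x-c_2)^2}. \label{two}
\end{equation}
This solution sweeps out a surface invariant under $f$. There is no other.

\begin{theorem}
If $C\ne0$, the map of the scheme~(\ref{E}) has at most one irreducible invariant surface in $\CC^3$. Consequently, let $u$ be a meromorphic solution of the preferred scheme which satisfies an algebraic differential equation. Then $u$ obeys either the three-point equation obtained by eliminating $c_1,c_2$ from~(\ref{two}), or an autonomous algebraic difference equation of order at most one.
\end{theorem}

\begin{proof}
Let $\Psi=0$ be an irreducible surface of degree $d$ that $f$ maps onto itself. The only contracted surfaces are $q=0$ and $X=0$. So $\Psi\circ F=c\,\Psi\,q^mX^{d-2m}$ for some $m\ge0$, that is, $\Psi\circ f=c\,\Psi\,(q/X^2)^m$. Theorem~\ref{irr} excludes $m=0$. A second surface $\Psi_1=0$, with exponent $m_1$, would give a non-constant $H=\Psi^{m_1}/\Psi_1^m$ with $H\circ f$ proportional to $H$. This is also excluded.

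By Theorem~\ref{holder}, the Zariski closure of the curve $\varphi$ is a proper irreducible subvariety. If its dimension is at most one, $u(x)$ and $u(x+1)$ are algebraically dependent. If it is a surface, it is not the plane $X=0$, since $Y$ and hence $q$ would then vanish on that plane. It is therefore invariant, and equals the surface swept out by~(\ref{two}).
\end{proof}

\section{Conclusion}

For $\mu_2'=0$, the discrete Chazy equation passes the perturbative test at every order and has a meromorphic general solution. Yet no scheme of the family~(\ref{E}) confines all its singularities, has zero entropy, or can be integrated by a linear difference system or by Chazy's exchange of variables. This answers the integration problem of~\cite{lc} in the negative.

\smallbreak

Conte and Musette~\cite{cmu} asked for situations in which their test and singularity confinement give different results. The present family is one. Hietarinta and Viallet~\cite{hv} showed that confinement does not imply zero entropy, and we see that passing the perturbative test does not imply it either.

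\smallbreak

We have not proved that the entropy is positive for admissible schemes of higher degree with reducible $q$. Nor have we treated discretisations outside the admissible class, such as those on a lattice that depends on the solution.

\end{document}
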